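\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}

\title[Torti-rational knots]{The genus and fibredness of torti-rational knots:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Twisting one component of a $2$-bridge link about the other produces a
torti-rational knot. Hirasawa and Murasugi found the genus of every such knot
and decided which ones are fibred. We give a short proof of their theorems for
all linking numbers, including zero. The only computation is a three-term
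recursion for the Alexander polynomial of the link, whose extreme coefficients
are products of linear factors. We use no sutured manifolds, no classification
of incompressible surfaces and no Floer homology.
\end{abstract}

\maketitle

\section{Introduction}

Let $B(2\alpha,\beta)=K_1\cup K_2$ be an oriented $2$-bridge link with linking
number $\ell$. Both components are unknotted, so $r$ full twists about $K_2$
carry $K_1$ to another knot in $S^3$. This is the \emph{torti-rational knot}
$K=K(2\alpha,\beta|r)$. The family includes the twist knots and, by Morimoto
and Sakuma \cite{MS}, the patterns of the satellite knots of tunnel number one.
For $r=0$ the knot is trivial, so we always take $r\ne0$.

We give a new proof of the following two theorems of Hirasawa and Murasugi
\cite{HM}.

\begin{thmA}[Theorems \ref{t1} and \ref{t2}]
If $\ell\neq0$, then $2g(K)=\deg\Delta_K(t)$, and $K$ is fibred exactly when
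$\Delta_K(t)$ is monic.
\end{thmA}

\begin{thmB}[Theorems \ref{t3} and \ref{t4}]
Let $\ell=0$ and $\beta/2\alpha=[2c_1,\dots,2c_m]$. Then
$2g(K)=|c_1|+|c_3|+\dots+|c_m|$. The knot $K$ is fibred exactly when $r=\pm1$
and
\begin{equation}\label{special}
[2c_1,\dots,2c_m]=\pm[2a_1,2,2a_2,2,\dots,2a_d,\ \pm2,\
-2b_1,-2,-2b_2,-2,\dots,-2b_{d'}]
\end{equation}
for positive integers $a_i,b_j$ with $\sum a_i=\sum b_j$.
\end{thmB}

The proof in \cite{HM} begins with a long analysis of the Alexander polynomial
of the link. It then constructs Seifert surfaces for $K$ and treats them case
by case with compressions, Hopf plumbings, sutured manifold decompositions and
a calculation in a free group. That paper also records an observation of
Silver: once the polynomial analysis \cite[Theorem 5.5]{HM} is available,
Brown's method \cite{Br} gives Theorem A, although it was not thought to apply
to Theorem B.

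Later work gives other routes to parts of these theorems. Eudave-Mu\~noz,
Manjarrez-Guti\'errez, Ram\'irez-Losada and Rodr\'iguez-Viorato \cite{EMRR}
compute the genus from the Floyd--Hatcher classification of incompressible
surfaces \cite{FH}. With the same classification, Cigna \cite{Ci} determines
the Thurston norm of the link exterior. That norm equals the Alexander norm by
a Floer-theoretic theorem of Ozsv\'ath and Szab\'o \cite{OS}. Chen, Endo and
Pajitnov \cite{CEP} use Novikov homology to show that the two-variable
Alexander polynomial detects the fibred classes of the link exterior. For
$\ell=0$, the genus can also be deduced from Gabai's theorem on Dehn filling
\cite[Corollary 2.4]{Ga2}. We use none of these results.

Our proof rests on three observations.
\begin{enumerate}
\item In suitable variables the Alexander polynomial of the link is a
continuant of linear forms, so its extreme terms can be read from one product.
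If $K_2$ is oriented so that $\ell r<0$, then the degree of $\Delta_K$ agrees
with the genus bound given by two surfaces visible in the standard diagram.
\item The group of $K$ has one relator, and the maxima of this relator are
counted by the same extreme terms. This decides fibredness for every $\ell$.
In particular, Brown's criterion does give the list \eqref{special}.
\item For $\ell=0$, the obvious Seifert surface contains a meridian of $K_2$.
Adding many copies of it to any other Seifert surface gives a surface that
misses this meridian, and the link polynomial then bounds the genus from below.
\end{enumerate}
Apart from textbook knot theory, we quote only the three general theorems
stated in Subsection~\ref{quoted}.

Several ingredients have predecessors. The recursion in (1) is a form of
Kanenobu's \cite{Ka}. Continuants were used for the one-variable polynomial by
Koseleff and Pecker \cite{KP}, and a side of the Newton polygon was studied by
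Kidwell and Luse \cite{KL}. Sums of our two surfaces appear in \cite{Ci}, and a
similar use of convexity appears in \cite{DM}. The sign rule behind (2) is
known \cite{Ho} and is also the key point in \cite{CEP}. Adding many copies of
a surface is a standard device in the theory of Thurston and Gabai
\cite{Th,Ga1}.

Section 2 fixes the notation and states the theorems separately. Section 3
collects the known facts that we need. Sections 4 and 5 treat the Alexander
polynomials of the link and of the knot. The four theorems are proved in
Sections 6--9, and Section 10 gives examples.

\section{Statements of main theorems}

Let $|\beta|<2\alpha$ and $\gcd(2\alpha,\beta)=1$. There is a unique expansion
\[
\frac{\beta}{2\alpha}=[2c_1,\dots,2c_m]
=\cfrac{1}{2c_1-\cfrac{1}{2c_2-\dots-\cfrac{1}{2c_m}}}
\]
with non-zero integers $c_i$, and $m$ is odd. Take the $3$-braid
$\gamma=\sigma_2^{2c_1}\sigma_1^{2c_2}\cdots\sigma_2^{2c_m}$ and add a straight
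fourth string. At the top and at the bottom, join string 1 to string 2 and
string 3 to string 4. The result is $L=B(2\alpha,\beta)$. Strings 1 and 2 form
$K_1$, and strings 3 and 4 form $K_2$. As in \cite{HM}, strings 2 and 3 are
oriented downwards. We have
\[
\ell=\sum_{i\text{ odd}}c_i,\qquad\text{and we put}\qquad
\lambda=\sum_{i\text{ odd}}|c_i|,\qquad s=\frac{m-1}{2}.
\]

Let $E$ be the exterior of $L$. Let $x,y$ be meridians of $K_1,K_2$, and let
$\Lambda$ be the preferred longitude of $K_2$. The exterior of $K$ is
$X=E\cup J$, where $J$ is a solid torus glued along $\partial N(K_2)$ with
meridian $y^{-1}\Lambda^r$. (The opposite twisting convention replaces $r$ by
$-r$, which affects none of the theorems.) The abelianization
$\phi\colon\pi_1X\to\Z$ satisfies
\[
\phi(x)=1,\qquad \phi(\Lambda)=\ell,\qquad \phi(y)=\ell r .
\]
We also write $\phi$ for its restriction to $E$. The degree of a Laurent
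polynomial means its span, and $\doteq$ means equality up to a signed monomial.

\begin{thm}\label{t1}
If $\ell\ne0$, then $2g(K)=\deg\Delta_K(t)$.
\end{thm}

\begin{thm}\label{t2}
If $\ell\neq0$, then $K$ is fibred if and only if $\Delta_K(t)$ has leading
coefficient $\pm1$.
\end{thm}

\begin{thm}\label{t3}
If $\ell=0$, then $2g(K)=\lambda$.
\end{thm}

\begin{thm}\label{t4}
If $\ell=0$, then $K$ is fibred if and only if $|r|=1$ and the expansion of
$\beta/2\alpha$ has the form \eqref{special}.
\end{thm}

\section{Preliminaries}

\subsection{Modified continued fractions}
As in \cite{HM}, we split each $\sigma_2^{2c_i}$ into $|c_i|$ equal factors and
insert $\sigma_1^0$ between them. This gives
\[
\gamma=\sigma_2^{2u_1}\sigma_1^{2v_1}\sigma_2^{2u_2}\cdots
\sigma_1^{2v_{\lambda-1}}\sigma_2^{2u_\lambda},\qquad u_i=\pm1 .
\]
Put $\delta_i=(u_i+u_{i+1})/2\in\{0,\pm1\}$. Exactly $s$ of the $v_i$ are
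non-zero, and $\delta_i=\pm1$ whenever $v_i=0$.

\subsection{Two-bridge links}
The following facts are classical; see \cite{Sch} and \cite[Chapter 12]{BZ}.
\begin{itemize}
\item[(F1)] An isotopy of $L$ interchanges its components. Reversing $K_2$
gives another link of the form $B(2\alpha,\beta')$.
\item[(F2)] After $K_2$ is reversed, $L$ is the oriented boundary of a linear
plumbing of $m$ twisted annuli. This surface has Euler characteristic $-2s$.
\item[(F3)] Schubert's normal form gives $\pi_1E=\langle x,y\mid Wy=yW\rangle$,
where
\[
W=x^{\varepsilon_1}y^{\varepsilon_2}x^{\varepsilon_3}\cdots
x^{\varepsilon_{2\alpha-1}},\qquad
\varepsilon_i=\varepsilon_{2\alpha-i}=\pm1 .
\]
Moreover $\Lambda=Wy^{-e}$, where $e$ is the exponent sum of $y$ in $W$.
\end{itemize}
Draw string 3 straight, so that string 2 circles it once in each factor
$\sigma_2^{\pm2}$. Then $K_2$ bounds a flat disk that meets $K_1$ in $\lambda$
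points. With (F1) this gives:
\begin{itemize}
\item[(F4)] Each component of $L$ bounds a disk that meets the other
transversely in $\lambda$ points.
\end{itemize}

\subsection{Reduction}\label{reduction}
Reversing $K_2$ inverts both $y$ and $\Lambda$. It therefore preserves $K$ and
$r$, and changes the sign of $\ell$. Theorems \ref{t1} and \ref{t2} do not
refer to the continued fraction. By (F1), we may and shall assume that
\begin{equation}\label{nu}
\ell r=-\nu,\quad \nu\ge1,\qquad\text{whenever }\ell\neq0 .
\end{equation}

\subsection{Three general theorems}\label{quoted}
Surfaces are compact, oriented and properly embedded. For a surface $S$, let
$\chi_-(S)$ be the sum of $\max(0,-\chi)$ over its components. Write $(a,b)$
for the class in $H^1(E;\Z)$ with values $a$ on $x$ and $b$ on $y$. Let
$\|\psi\|$ be the least value of $\chi_-$ on a surface in $E$ dual to $\psi$.

\begin{thm}[Thurston \cite{Th}]\label{thurston}
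The function $\|\cdot\|$ is subadditive, and $\|k\psi\|=|k|\,\|\psi\|$ for
$k\in\Z$.
\end{thm}

\begin{thm}[McMullen \cite{Mc}]\label{mcmullen}
If $x^py^q$ and $x^{p'}y^{q'}$ both occur in $\Delta_L(x,y)$, then
$\|(a,b)\|\ge a(p-p')+b(q-q')$.
\end{thm}

\begin{thm}[Brown {\cite[Section 4]{Br}}]\label{brown}
Let $G=\langle x,y\mid R\rangle$, where $R$ is cyclically reduced and involves
both generators. Let $\phi\colon G\to\Z$ be onto, with $\phi(x)\ne0$. List the
values of $\phi$ on the non-empty initial subwords of $R$. Then $\ker\phi$ is
finitely generated if and only if the maximum and the minimum of this list each
occur exactly once if $\phi(y)\neq0$, and exactly twice if $\phi(y)=0$.
\end{thm}

We also use Seifert's inequality $\deg\Delta_K\le2g(K)$, and Stallings'
criterion that a knot is fibred if and only if the commutator subgroup of its
group is finitely generated; see \cite{BZ}.

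\section{Alexander polynomials (I): the link}

For a word $U$ in $x,y$, let $U'\in\Z[x^{\pm1},y^{\pm1}]$ be the abelianized
Fox derivative $\partial U/\partial x$. A word used as a coefficient stands for
its abelianization. Thus
\[
(UV)'=U'+U\cdot V',\qquad (UVU^{-1})'=U\cdot V'+(1-V)\,U' .
\]
If $\pi_1E=\langle x,y\mid U\rangle$, then $\Delta_L\doteq U'/(1-y)$. Put
\[
w=(xy)^{1/2},\qquad \xi=w+w^{-1},\qquad \eta=(x/y)^{1/2}+(y/x)^{1/2},\qquad
M_i=(\delta_i-v_i)\,\xi+v_i\,\eta .
\]
Note that $(1-x)(1-y)=w(\xi-\eta)$.

\begin{prop}\label{recursion}
We have $\Delta_L\doteq\nabla_\lambda$, where
\begin{equation}\label{rec}
\nabla_0=0,\qquad \nabla_1=u_1,\qquad
u_{i+1}\nabla_{i+1}=M_i\nabla_i-u_i\nabla_{i-1}.
\end{equation}
\end{prop}

\begin{proof}
At each level between two factors of $\gamma$, let $g_1,g_2,g_3$ be the
standard loops round the first three strings, written as words in $x,y$. At the
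top they are $x^{-1},x,y$. By Artin's rule, passing $\sigma_j^{2k}$ conjugates
$g_j$ and $g_{j+1}$ by $(g_jg_{j+1})^k$ and fixes the other loop. (The opposite
convention negates all $u_i$ and $v_i$, which only changes the sign of each
$\nabla_i$.) Hence $g_1g_2g_3=y$ at every level. The lower caps impose the
relations $g_1g_2=1$ and $g_3=y$, which are therefore equivalent. So
$\pi_1E=\langle x,y\mid g_3y^{-1}\rangle$, with $g_3$ taken at the bottom.

Define $P,Q$ at each level by $g_3'=(1-y)P$ and $Q=(g_2g_3)'=g_2'+xg_3'$. At
the top $P=0$ and $Q=1$, and at the bottom $P\doteq\Delta_L$.

The factor $\sigma_2^{2u}$, $u=\pm1$, fixes $g_2g_3$ and conjugates $g_3$ by
$(g_2g_3)^u$. This word abelianizes to $w^{2u}$ and has derivative $uw^{u-1}Q$.
So $Q$ is unchanged and
\begin{equation}\label{ruleP}
P\longmapsto w^{2u}P+uw^{u-1}Q .
\end{equation}
The factor $\sigma_1^{2v}$ fixes $g_3$ and conjugates $g_2$ by
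$(g_1g_2)^v=(yg_3^{-1})^v$. This word abelianizes to $1$ and has derivative
$-vg_3'$. So $P$ is unchanged and
\begin{equation}\label{ruleQ}
Q\longmapsto Q-v(1-x)(1-y)P=Q-vw(\xi-\eta)P .
\end{equation}

Put $\ell_i=u_1+\dots+u_i$, and $\ell_0=0$. Define $\nabla_i$ and $Q_i$ by
writing $P=w^{\ell_i-1}\nabla_i$ and $Q=Q_i$ just below the factor
$\sigma_2^{2u_i}$, and let $\nabla_0=0$. Then \eqref{ruleP} and \eqref{ruleQ}
read
\[
Q_i=u_iw^{\ell_{i-1}}\bigl(\nabla_i-w^{u_i}\nabla_{i-1}\bigr),\qquad
Q_{i+1}=Q_i-v_iw^{\ell_i}(\xi-\eta)\nabla_i .
\]
Since $Q_1=1$, we get $\nabla_1=u_1$. Substituting the first equation into the
second and dividing by $w^{\ell_i}$ gives
\[
u_{i+1}\nabla_{i+1}
=\bigl(u_{i+1}w^{u_{i+1}}+u_iw^{-u_i}-v_i(\xi-\eta)\bigr)\nabla_i
-u_i\nabla_{i-1}.
\]
Finally $u_{i+1}w^{u_{i+1}}+u_iw^{-u_i}=\delta_i\xi$, both when $u_{i+1}=u_i$
and when $u_{i+1}=-u_i$.
\end{proof}

We write $\nabla=\nabla_\lambda$. Its exponents may be half-integers.

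\begin{cor}\label{extreme}
\begin{enumerate}
\item $\nabla(x,y)=\nabla(y,x)=\nabla(x^{-1},y^{-1})$.
\item Every monomial $x^py^q$ of $\nabla$ satisfies $q\le(\lambda-1)/2$ and
$q-p\le s$.
\item The coefficient of $y^{(\lambda-1)/2}$ in $\nabla$ is the non-zero
polynomial
\[
f(x)=\pm\prod_{i=1}^{\lambda-1}
\bigl((\delta_i-v_i)\,x^{1/2}+v_i\,x^{-1/2}\bigr).
\]
\item Some monomial of $\nabla$ attains both bounds in \textup{(2)}.
\end{enumerate}
\end{cor}

\begin{proof}
By \eqref{rec}, $\nabla$ is $\pm M_1\cdots M_{\lambda-1}$ plus signed products
over proper subsets of the $M_i$. Both $\xi$ and $\eta$ have the symmetries in
(1). Their monomials have $q=\pm\frac12$. Those of $\xi$ have $q-p=0$, and
those of $\eta$ have $q-p=\pm1$. Only $s$ of the $M_i$ involve $\eta$, so (2)
follows. Only the full product reaches $y^{(\lambda-1)/2}$, and
$(\delta_i,v_i)\neq(0,0)$, so (3) follows. The lowest term of $f$ takes
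$x^{-1/2}$ from the $s$ factors with $v_i\ne0$ and $x^{1/2}$ from the others.
It has $p=(\lambda-1)/2-s$, which proves (4).
\end{proof}

\section{Alexander polynomials (II): the knot}

Filling $E$ with $J$ adds the relation $y=\Lambda^r$ to (F3). This relation
makes $y$ commute with $\Lambda$, and hence with $W$. Therefore
\begin{equation}\label{R}
\pi_1X=\langle x,y\mid R\rangle,\qquad R=y^{-r/|r|}\,(Wy^{-e})^{|r|}.
\end{equation}
Also (F3) gives $\Delta_L\doteq(WyW^{-1}y^{-1})'/(1-y)=W'$.

Read a word as a path in $\Z^2$ starting at the origin, with steps $x=(1,0)$
and $y=(0,1)$. An \emph{$x$-step} is an occurrence of $x^{\pm1}$. It is
\emph{at $(p,q)$} if it runs between $(p,q)$ and $(p+1,q)$, in either
direction.

\begin{lem}\label{signs}
The coefficient of $x^py^q$ in $W'$ is $(-1)^{p+q}$ times the number of
$x$-steps of $W$ at $(p,q)$.
\end{lem}

\begin{proof}
An $x$-step at $(p,q)$ contributes $x^py^q$ to $W'$ if it starts at $(p,q)$,
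and $-x^py^q$ if it starts at $(p+1,q)$. The letters of $W$ alternate, so every
$x$-step starts at a point whose coordinate sum is even.
\end{proof}

Give the point $(p,q)$ the \emph{height} $\phi(x^py^q)=p+\ell rq$, and compare
$x$-steps by the heights of their positions. Let $h$ be the sum of the absolute
values of the coefficients of the highest monomials of $\Delta_L$. By Lemma
\ref{signs} and Corollary \ref{extreme}(1),
\begin{equation}\label{h}
W\text{ has exactly $h$ highest $x$-steps and exactly $h$ lowest $x$-steps.}
\end{equation}

\begin{prop}\label{degree}
Suppose $\ell r=-\nu<0$. Then $\Delta_K(t)$ has leading coefficient $\pm h$,
and
\[
\deg\Delta_K(t)=(\nu-1)(\lambda-1)+2s-|\ell|+1 .
\]
\end{prop}

\begin{proof}
Let $R_x,R_y$ be the Fox derivatives of $R$, evaluated at $x=t$, $y=t^{\ell r}$.
Fox's identity is $R_x(t-1)+R_y(t^{\ell r}-1)=0$, and since $\phi(x)=1$ we have
$\Delta_K\doteq R_y$. From \eqref{R},
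\[
R_x\doteq\frac{t^{\ell r}-1}{t^\ell-1}\,W'(t,t^{\ell r}).
\]
This gives Kidwell's formula (compare \cite[Proposition 4.1]{HM}):
\begin{equation}\label{kid}
\Delta_K(t)\doteq\frac{t-1}{t^\ell-1}\,\nabla(t,t^{-\nu}).
\end{equation}
For a monomial $x^py^q$ of $\nabla$, Corollary \ref{extreme}(2) gives
\[
\nu q-p=(\nu-1)q+(q-p)\le\tfrac12(\nu-1)(\lambda-1)+s .
\]
Equality occurs, by Corollary \ref{extreme}(4). Every monomial for which it
occurs has $q-p=s$, so by Lemma \ref{signs} all these monomials have
coefficients of the same sign. They therefore do not cancel in
$\nabla(t,t^{-\nu})$. By symmetry, this polynomial has degree
$(\nu-1)(\lambda-1)+2s$ and extreme coefficients $\pm h$. Now apply
\eqref{kid}.
\end{proof}

\section{Proof of Theorem \ref{t1}}

The plumbing in (F2) is dual to $(1,-1)$. The punctured disk bounded by $K_2$
in (F4) is dual to $(0,1)$. By \eqref{nu} we have
$\phi=(1,-1)-(\nu-1)(0,1)$, so Theorem \ref{thurston} gives
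\begin{equation}\label{upper}
\|\phi\|\le2s+(\nu-1)(\lambda-1).
\end{equation}

It remains to turn a minimizing surface into a Seifert surface for $K$. Choose
$S\subset E$ dual to $\phi$, with $\chi_-(S)=\|\phi\|$ and with as few boundary
curves as possible. Discard its closed components, which vanish in
$H_2(E,\partial E)$. Every boundary curve is essential in $\partial E$, since
otherwise an innermost inessential one could be capped off. As $\ell\ne0$, the
first homology of each boundary torus injects into $H_1(E)$. So no component of
$S$ is a disk, and $\chi_-(S)=-\chi(S)$. The curves on each torus are
coherently oriented, since otherwise two adjacent opposite ones could be joined
by an annulus.

Since $\phi(x)=1$, there is one boundary curve on $\partial N(K_1)$. Since
$\phi(y)=\ell r$ and $\phi(\Lambda)=\ell$, there are $|\ell|$ boundary curves
on $\partial N(K_2)$, and they are meridians of $J$. A component of $S$ that
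missed $\partial N(K_1)$ would make a non-zero multiple of this meridian
null-homologous in $E$. Hence $S$ is connected.

Capping $S$ with $|\ell|$ meridian disks of $J$ gives a Seifert surface for
$K$. By \eqref{upper} and Proposition \ref{degree},
\[
2g(K)\le\|\phi\|-|\ell|+1\le\deg\Delta_K(t).
\]
The reverse inequality is Seifert's. \qed

\section{Proof of Theorem \ref{t2}}

We prove a criterion that applies to every linking number.

\begin{prop}\label{fibre}
If $\ell\neq0$, then $K$ is fibred if and only if $h=1$. If $\ell=0$, then $K$
is fibred if and only if $|r|h=2$.
\end{prop}

\begin{proof}
As a cyclic word, $R$ consists of $|r|$ copies of $W$ separated by powers of
$y$, which may be trivial. In this form it is cyclically reduced, because $W$
begins and ends with the same letter $x^{\varepsilon_1}$. It involves both
generators, because its exponent sum in $y$ is $\pm1$. Successive copies of $W$
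in \eqref{R} start at heights that differ by $\ell$. We count the maxima in
Theorem \ref{brown}; the count of minima is the same.

Suppose $\ell\ne0$. The highest $x$-steps of $R$ all lie in one copy of $W$, so
there are $h$ of them by \eqref{h}. Every letter changes the height, so at a
maximum a rising letter is followed by a falling one. These two letters are not
inverse to each other, so exactly one of them is an $x$-step. Thus the maxima
correspond bijectively to the highest $x$-steps, and there are $h$ maxima.

Suppose $\ell=0$. Then $R$ has $|r|h$ highest $x$-steps, and only $x$-steps
change the height. The powers of $y$ between the copies of $W$ lie at height
$0$. This height is not extreme: $W$ leaves it and returns to it by the same
letter $x^{\varepsilon_1}$, and so visits both $1$ and $-1$. Hence each visit
to the greatest height is a subword $xy^{\pm1}x^{-1}$ of a copy of $W$. Such a
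subword accounts for two maxima in the list and for two highest $x$-steps. So
there are $|r|h$ maxima.

The result follows from Theorem \ref{brown} and Stallings' criterion.
\end{proof}

For $\ell\ne0$, the leading coefficient of $\Delta_K(t)$ is $\pm h$ by
\eqref{nu} and Proposition \ref{degree}. This proves Theorem \ref{t2}. \qed

\begin{rem}\label{explicit}
Under \eqref{nu}, the number $h$ is explicit. For $\nu\ge2$ there is only one
highest monomial, and Corollary \ref{extreme}(3) gives
$h=|c_2c_4\cdots c_{m-1}|$. For $\nu=1$, the plumbing in (F2) has Alexander
polynomial $(t-1)\Delta_L(t,t^{-1})$ and a triangular Seifert matrix with
diagonal entries $\pm c_i$. So $h=|c_1c_2\cdots c_m|$ in this case.
\end{rem}

\section{Proof of Theorem \ref{t3}}

Now $\ell=0$, so $\phi=(1,0)$ and $\lambda$ is even and positive. Put
$T=\partial J$. By (F4), $K_1$ bounds a disk whose part in $E$ meets $T$ in
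$\lambda$ meridians of $K_2$, half with each orientation. Join two adjacent
meridians of opposite orientation by the annulus of $T$ between them, push this
annulus into the interior of $E$, and repeat. Leave the last annulus on $T$.

The result is a Seifert surface $F\subset X$ for $K$ of genus $\lambda/2$, so
$2g(K)\le\lambda$. The core $C\subset F\cap T$ of the last annulus is a
meridian of $K_2$.

\begin{lem}\label{miss}
Let $S\subset X$ be a surface dual to $k\phi$, where $k\ge1$. If $S$ is
disjoint from a curve isotopic to $C$, then $\chi_-(S)\ge k(\lambda-1)$.
\end{lem}

\begin{proof}
After an isotopy, $S$ misses $C$ and is transverse to $T$. Surgery along
innermost disks in $T$ removes the curves of $S\cap T$ that are inessential in
$T$. It preserves the class of $S$ and does not increase $\chi_-$. The
remaining curves are parallel to $C$.

The curve $C$ is non-zero in $H_1(E)$. It is also non-zero in $H_1(J)$, where
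it is $r$ times a generator. So each component of $S$ that meets $T$ is cut by
$T$ into pieces none of which is a disk. It follows that
\[
\chi_-(S)\ge\chi_-(S\cap E)\ge\|(k,0)\| .
\]
By Corollary \ref{extreme}, $\Delta_L$ has degree $\lambda-1$ in $x$. Theorem
\ref{mcmullen} then gives $\|(k,0)\|\ge k(\lambda-1)$.
\end{proof}

The surface $F$ is incompressible in $X$. Otherwise, compressing a parallel
copy of $F$, taken on the side of the compressing disk, would give a surface
disjoint from $F$ with $\chi_-<\lambda-1$. This would contradict Lemma
\ref{miss}.

Let $S$ be a minimal genus Seifert surface for $K$, oriented so that it is dual
to $\phi$. Make it transverse to $F$, with $\partial S\cap\partial F=\emptyset$
and with as few circles of intersection as possible. Both surfaces are
incompressible and $X$ is irreducible, so no circle of $S\cap F$ bounds a disk
in $S$ or in $F$. Choose a thin product neighbourhood $F\times[0,1]$ of $F$ in
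which $S$ is vertical. Let $S_k$ be the oriented cut-and-paste sum of $S$ with
$k$ levels of this neighbourhood. It is dual to $(k+1)\phi$. The cutting
creates no disks, so
\begin{equation}\label{sum}
\chi_-(S_k)=\chi_-(S)+k(\lambda-1).
\end{equation}

We claim that $S_k$ misses a curve isotopic to $C$ when $k$ is large. We may
assume that $S$ meets the annulus $A=C\times[0,1]$ transversely, in $N$
vertical arcs. Their signs add up to $\phi(C)=0$. The $k$ levels meet $A$ in
horizontal circles, and $S_k\cap A$ is the oriented resolution of this grid.

Take $k=2N+1$, and follow the resolved curve that starts on the middle circle.
At each vertical arc it moves to the next circle above or below, according to
the sign of the arc. During one turn round $A$ it makes $N$ such moves, so it
stays within the grid. The signs add up to zero, so it then closes up. Thus one
component of $S_k\cap A$ is a core of $A$. A nearby parallel curve in $A$
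misses $S_k$ and is isotopic to $C$, which proves the claim.

Lemma \ref{miss} and \eqref{sum} now give
\[
\chi_-(S)+k(\lambda-1)\ge(k+1)(\lambda-1).
\]
So $\chi_-(S)\ge\lambda-1>0$, and hence $2g(K)\ge\lambda$. \qed

\section{Proof of Theorem \ref{t4}}

Since $\phi=(1,0)$, Corollary \ref{extreme} shows that the highest part of
$\nabla$ is $x^{(\lambda-1)/2}f(y)$. The coefficients of $f$ alternate in sign,
by Lemma \ref{signs}. Setting $y^{1/2}=\sqrt{-1}$ in $f(y)$ therefore gives
\begin{equation}\label{hzero}
h=\prod_{i=1}^{\lambda-1}|2v_i-\delta_i| .
\end{equation}
By Proposition \ref{fibre}, we have to decide when $|r|h=2$.

If $\delta_i=\pm1$, the $i$-th factor of \eqref{hzero} is odd, and it equals
$1$ exactly when $v_i\in\{0,\delta_i\}$. If $\delta_i=0$, the factor is
$2|v_i|\ge2$. Since $\sum u_i=\ell=0$, at least one $\delta_i$ vanishes. Hence
$|r|h=2$ if and only if all of the following hold:
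\begin{enumerate}
\item $|r|=1$;
\item the sequence $u_1,\dots,u_\lambda$ changes sign exactly once, say between
$u_j$ and $u_{j+1}$, and $v_j=\pm1$;
\item $v_i\in\{0,u_i\}$ for every $i\ne j$.
\end{enumerate}
Deleting the zeros $v_i$ and merging the adjacent powers of $\sigma_2$ recovers
the expansion of $\beta/2\alpha$. Conditions (2) and (3) then say exactly that
it has the form \eqref{special}. The equation $\sum a_i=\sum b_j$ there is the
condition $\ell=0$. \qed

\section{Examples}

We recompute three examples from \cite[Section 12]{HM}.

\begin{ex}
For $13/18=[2,2,2,-2,-2]$ we have $\ell=1$, $u=(1,1,-1)$ and $v=(1,-1)$. So
$M_1=\eta$ and $M_2=\xi-\eta$, and
\[
-\nabla=(\xi-\eta)\eta-1=x+y+x^{-1}+y^{-1}-xy^{-1}-x^{-1}y-3 .
\]
Here $\Delta_K(t)\doteq\nabla(t,t^r)$. For $r<0$ the knot is fibred of genus
$|r|+1$. For $r>0$ it has genus $r$, and it is fibred unless $r=1$.
\end{ex}

\begin{ex}
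For $11/40=[4,2,-2,-2,-2]$ we have $\ell=0$, $\lambda=4$, $v=(0,1,-1)$ and
$\delta=(1,0,-1)$. Formula \eqref{hzero} gives $h=2$. The knot has genus $2$
for every $r\neq0$, and it is fibred exactly for $r=\pm1$.
\end{ex}

\begin{ex}
For $41/64=[2,2,-4,-2,2]$ we have $\ell=0$, $\lambda=4$, $v=(1,0,-1)$ and
$\delta=(0,-1,0)$, so $h=4$. For every $r\ne0$ the knot has genus $2$ and is
not fibred.
\end{ex}

\end{document}
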